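\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,geometry,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\numberwithin{equation}{section}

\title{An elementary proof of the noncollapsedness of\\
positively curved Type I ancient Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Zhang proved that a complete Type I ancient Ricci flow with positive
sectional curvature is noncollapsed on all scales if the manifold is noncompact,
or is closed and of even dimension. We give a short proof by comparison
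geometry, which uses no entropy, no heat kernel, and no limit of Ricci flows.
The argument bounds the multiplicity of the exponential map by packing balls at
an earlier time, and it yields an explicit noncollapsing constant.
\end{abstract}

\section{Introduction to the Main Results}

A solution of the Ricci flow $\partial_tg=-2\Ric$ is ancient if it is defined
for all sufficiently negative times. Such solutions model singularities in
Hamilton's program \cite{Ha}. By the work of Perelman \cite{P}, those which come
from finite-time singularities on closed manifolds have the following property.

\begin{Definition}[$\kappa$-noncollapsing]\label{def}
Let $\kappa>0$. We say that $(M^n,g(t))$ is \emph{$\kappa$-noncollapsed on all
scales} if every ball $B_{g(t)}(x,r)$ on which the scalar curvature satisfies
$R_{g(t)}\leq r^{-2}$ has $g(t)$-volume at least $\kappa r^n$.
\end{Definition}

This is the strong form of noncollapsing: only the scalar curvature is assumed
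to be bounded, and only at one time.

Throughout, manifolds are connected and of dimension $n\geq2$, and $\omega_n$ is
the volume of the Euclidean unit ball. An ancient solution
$(M,g(t))_{t\in(-\infty,w)}$, $0<w\leq\infty$, is of \emph{Type I} if
$\limsup_{t\to-\infty}|t|\sup_M|\Rm_{g(t)}|<\infty$. As in \cite{ChZ} (see (3.3)
and Lemma 4.1 there), its curvature is understood to be bounded on compact time
intervals. Thus there is a constant $A\geq1$ such that
\begin{equation}\label{typeI}
\sec(g(t))\leq\frac{A}{|t|}\qquad\text{for all }t<0.
\end{equation}

Problem 9.41 of \cite{CLN} asks whether nonflat Type I ancient solutions with
nonnegative curvature operator are automatically noncollapsed. A flat circle
factor gives counterexamples, and positively curved counterexamples exist on
odd-dimensional spheres \cite{BKN}. Cheng and Zhang settled the remaining
positively curved cases in \cite[Theorems 1.2 and 1.3]{ChZ}. We reprove their two
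theorems, with explicit constants.

\begin{Theorem}\label{Main1}
Suppose that $(M^n,g(t))_{t\in(-\infty,w)}$, $0<w\leq\infty$, is a complete
Type I ancient solution with positive sectional curvature, and that $M$ is
noncompact. Then on $(-\infty,0]$ the flow is $\kappa$-noncollapsed on all
scales, with $\kappa=\omega_n(288nA)^{-n}$ and $A$ as in \eqref{typeI}.
\end{Theorem}

\begin{Theorem}\label{Main2}
Suppose that $(M^n,g(t))_{t\in(-\infty,w)}$, $0<w\leq\infty$, is a Type I
ancient solution with positive sectional curvature, that $M$ is closed, and that
$n$ is even. Then on $(-\infty,0]$ the flow is $\kappa$-noncollapsed on all
scales, with $\kappa=\frac12\omega_n(288nA)^{-n}$ and $A$ as in \eqref{typeI}.
\end{Theorem}

We share the starting point of \cite{ChZ}: the classical theorems of
Gromoll--Meyer and Klingenberg give $\inj(g(t))\geq c\sqrt{|t|}$. As is stressed
there, this is not yet noncollapsing. The difficulty lies at scales
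$r\gg\sqrt{|t|}$. The injectivity radius bound reaches the size of $r$ only at
times of order $-r^2$, and Definition \ref{def} supplies no curvature bound with
which to carry volume forward from those times.

Cheng and Zhang overcome this in three steps. They construct an asymptotic
shrinker and show that the entropy converges to that of the shrinker, following
\cite{CZ,X}. They use \cite{MZ} to see that the limit of the Nash entropy does
not depend on the base point. Finally they apply Bamler's volume estimate
\cite{Ba}, extended to noncompact flows. Two later routes also pass through the
asymptotic shrinker. Chan, Ma, and Zhang \cite{CMZ} bound Perelman's
$\nu$-functional on ancient solutions which have one. Lynch and Royo Abrego
\cite{LR} prove a splitting theorem which, given the injectivity radius bound,
excludes the noncompact case altogether; see Section 5. These methods give
information that ours does not. For instance, the constant obtained in
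\cite{ChZ} depends only on $n$ and the entropy of the shrinker, and remains valid
up to time $w$.

Our proof carries forward an integer instead of a volume. On a ball where the
curvature is bounded, the exponential map is a local diffeomorphism, and the
ball can have small volume only if some point has many preimages. We fix this
map and pull the whole flow back by it. The number of preimages does not depend
on the metric, so we may count them at the earlier time $t-\varepsilon r^2$. At
that time they are the centers of disjoint balls of volume comparable to $r^n$,
by the injectivity radius bound. All these balls lie within distance $r$ of the
origin, because $|t|^{-1/2}$ is integrable at $0$. Bishop's inequality then
bounds their number.

The individual tools are not new. The relation between volume and the number of
preimages under the exponential map comes from Cheeger, Gromov, and Taylor
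\cite{CGT}. Ricci flows were lifted to tangent balls by Glickenstein \cite{G},
following Fukaya's work on collapsing. The distance estimate is due to Hamilton
\cite[Section 17]{Ha} and Perelman \cite[Lemma 8.3]{P}, and the local form we
need is a case of the shrinking balls lemma of Simon and Topping
\cite[Lemma 3.2]{ST}; we include its proof. Our contribution is to combine these
tools so that the count is made at an earlier time.

Strict positivity of the curvature is used only for the injectivity radius. We
therefore also get an elementary proof of the following criterion, which is
implicit in \cite{ChZ}.

\begin{Corollary}\label{criterion}
A complete Type I ancient solution $(M,g(t))_{t\in(-\infty,w)}$,
$0<w\leq\infty$, with nonnegative sectional curvature is $\kappa$-noncollapsed
on all scales on $(-\infty,0]$ for some $\kappa>0$ if and only if
$\inf_{t<0}|t|^{-1/2}\inj(g(t))>0$.
\end{Corollary}

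Section 2 collects the classical results that we quote. Section 3 estimates
distances in the lifted flow. Section 4 counts preimages and proves both
theorems. Section 5 contains the proof of the corollary.

\section{The Injectivity Radius and Volume Comparison}

We quote three textbook facts. None of them involves the Ricci flow.

\begin{Proposition}[Gromoll--Meyer, Klingenberg; Theorems 1.168 and 1.115 in
\cite{CLN}]\label{inj}
Let $(M,g)$ be complete with $0<\sec\leq K$. If $M$ is noncompact, or if $M$ is
closed, orientable, and even-dimensional, then $\inj(g)\geq\pi/\sqrt K$.
\end{Proposition}

\begin{Proposition}[Rauch]\label{rauch}
Let $(M,g)$ be complete with $\sec\leq\rho^{-2}$ on $B(p,\rho)$. Then
\[
|d(\exp_p)_v\,\xi|\geq(\sin 1)|\xi|\geq\tfrac12|\xi|
\qquad\text{for all }v,\xi\in T_pM\text{ with }|v|<\rho.
\]
In particular, on $\{|v|<\rho\}$ the map $\exp_p$ is a local diffeomorphism with
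Jacobian at least $2^{-n}$.
\end{Proposition}

\begin{Proposition}[Hopf--Rinow, Bishop]\label{bishop}
Let $(U^n,h)$ be a possibly incomplete Riemannian manifold with $\Ric\geq0$.
Suppose that $\{d_h(p,\cdot)\leq a\}$ is compact for every $a<1$. Then each
point of $B_h(p,1)$ is joined to $p$ by a minimizing geodesic, and
$\Vol_h(B_h(p,1))\leq\omega_n$.
\end{Proposition}

The last proposition is often stated for complete manifolds. Its usual proof
involves only geodesics of length less than $1$ issuing from $p$, and the
compactness assumption ensures that these exist.

By Proposition \ref{inj} and \eqref{typeI}, the flows in Theorem \ref{Main1},
and the orientable flows in Theorem \ref{Main2}, satisfy
\begin{equation}\label{H}
0\leq\sec(g(t))\leq\frac{A}{|t|}
\quad\text{and}\quad
\inj(g(t))\geq\sqrt{\frac{|t|}{A}}
\qquad\text{for all }t<0.
\end{equation}
Apart from completeness, this is all that we shall use about them.

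\section{The Lifted Flow}

Let $(M^n,g(t))_{t\in(-\infty,0]}$ be a complete Ricci flow satisfying \eqref{H}
with $A\geq1$. Let $x\in M$ be a point such that
\begin{equation}\label{unit}
R_{g(0)}\leq1\quad\text{on }B_{g(0)}(x,1).
\end{equation}
By continuity $\sec(g(0))\geq0$, so $\sec(g(0))\leq R_{g(0)}\leq1$ on this ball.
Write $|v|$ for the $g(0)$-norm on $T_xM$, and set
\[
U=\{v\in T_xM:|v|<1\},\qquad V=\{v\in T_xM:|v|<\tfrac13\},\qquad
\Phi=\exp_x^{g(0)}\big|_U.
\]
By Proposition \ref{rauch}, $\Phi$ is a local diffeomorphism. We keep this one
map fixed and define metrics on $U$ by
\[
h_\tau=\Phi^*g(-\tau),\qquad\tau\geq0.
\]
Let $d_\tau$ be the distance function of $(U,h_\tau)$. Since
$\partial_\tau h_\tau=2\Ric_{h_\tau}\geq0$, the Gauss lemma gives
\[
d_\tau(0,v)\geq d_0(0,v)=|v|.
\]
For $a<1$, the set $\{d_\tau(0,\cdot)\leq a\}$ is therefore a closed subset of
$\{|v|\leq a\}$, and so it is compact. Hence Proposition \ref{bishop} applies to
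every $(U,h_\tau)$, with $p=0$.

The next lemma says that $V$ stays well inside the unit ball for a definite
backward time.

\begin{Lemma}\label{distance}
Let $T=(24n)^{-2}A^{-1}$. Then $d_T(0,v)<\frac23$ for all $v\in V$.
\end{Lemma}

\begin{proof}
Fix $v\in V\setminus\{0\}$ and let $\ell(\tau)=d_\tau(0,v)$. Since $\Phi(U)$ is
relatively compact in $M$, the Ricci curvature of $h_\tau$ is bounded on
$U\times[0,T]$. Hence $\ell$ is Lipschitz on $[0,T]$.

Consider $\tau\in(0,T)$ at which $\ell$ is differentiable and $L:=\ell(\tau)<1$.
Let $\gamma:[0,L]\to U$ be a minimizing unit-speed $h_\tau$-geodesic from $0$ to
$v$. The $h_\sigma$-length of $\gamma$ is at least $\ell(\sigma)$ for every
$\sigma$, with equality at $\sigma=\tau$. The two derivatives at $\tau$
therefore agree:
\[
\ell'(\tau)=\int_0^L\Ric_{h_\tau}(\gamma',\gamma')\,ds.
\]
Put $K=A/\tau$ and $\varphi(s)=\min\{1,\sqrt K\,s,\sqrt K\,(L-s)\}$. Apply the
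second variation formula to the fields $\varphi e_1,\dots,\varphi e_{n-1}$, where
the $e_i$ are parallel, orthonormal, and normal to $\gamma$. Summing gives
\[
\int_0^L\varphi^2\Ric_{h_\tau}(\gamma',\gamma')\,ds
\leq(n-1)\int_0^L(\varphi')^2\,ds.
\]
Since $\Ric_{h_\tau}\leq(n-1)K$, it follows that
\[
\ell'(\tau)\leq(n-1)\int_0^L\Big((\varphi')^2+K(1-\varphi^2)\Big)ds
\leq4n\sqrt K=4n\sqrt{\frac A\tau}.
\]
Here we used that the integrand is at most $2K$ and vanishes outside a set of
measure at most $2/\sqrt K$.

Consequently, if $\tau\leq T$ and $\ell<1$ on $[0,\tau)$, then
\[
\ell(\tau)\leq|v|+8n\sqrt{A\tau}<\tfrac13+\tfrac13.
\]
So there is no first time in $[0,T]$ at which $\ell=1$, and the inequality holds
at $\tau=T$.
\end{proof}

\section{The Multiplicity and Noncollapsing}

We keep the assumptions and notation of Section 3, and count the preimages of a
point using the metric $h_T$.

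\begin{Lemma}\label{count}
Every $y\in M$ has at most $(48nA)^n$ preimages in $V$ under $\Phi$.
\end{Lemma}

\begin{proof}
Let $\rho=\sqrt{T/A}=(24nA)^{-1}<\frac13$ and $D=B_{g(-T)}(y,\rho)$. By
\eqref{H}, the metric $g(-T)$ has $\sec\leq\rho^{-2}$ and $\inj\geq\rho$. Thus
$\exp_y^{g(-T)}$ maps the $\rho$-ball of $(T_yM,g(-T))$ diffeomorphically onto
$D$, and Proposition \ref{rauch} gives
\begin{equation}\label{small}
\Vol_{g(-T)}(D)\geq\omega_n(\rho/2)^n.
\end{equation}

Let $v_1,\dots,v_N\in V$ be distinct preimages of $y$. By Lemma \ref{distance},
an $h_T$-geodesic of length at most $\rho$ issuing from $v_i$ stays in the
compact set $\{d_T(0,\cdot)\leq\frac23+\rho\}$. Hence all geodesics from $v_i$
extend to length $\rho$, and we may define
\[
\psi_i=\exp_{v_i}^{h_T}\circ\,(d\Phi_{v_i})^{-1}\circ
\big(\exp_y^{g(-T)}\big)^{-1}:\ D\longrightarrow B_{h_T}(0,1).
\]
The map $\Phi:(U,h_T)\to(M,g(-T))$ is a local isometry, so it takes geodesics to
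geodesics, and $\Phi\circ\psi_i=\operatorname{id}_D$. In particular, $\psi_i$ is
injective and $\psi_i^*h_T=g(-T)$.

The sets $\psi_i(D)$ are pairwise disjoint. Indeed, suppose that
$\psi_i(z)=\psi_j(z')$. Applying $\Phi$ gives $z=z'$, so the set
$\{\psi_i=\psi_j\}$ is nonempty. It is closed in $D$, and it is open because
$\Phi$ is locally injective. As $D$ is connected, this set contains $y$, and so
$v_i=v_j$.

By \eqref{small} and Proposition \ref{bishop}, we conclude that
\[
N\omega_n(\rho/2)^n\leq\sum_{i=1}^N\Vol_{h_T}\big(\psi_i(D)\big)
\leq\Vol_{h_T}\big(B_{h_T}(0,1)\big)\leq\omega_n.
\]
That is, $N\leq(2/\rho)^n=(48nA)^n$.
\end{proof}

Returning to time $0$, we turn this count into a volume bound.

\begin{Proposition}\label{noncollapsing}
A complete Ricci flow $(M^n,g(t))_{t\in(-\infty,0]}$ satisfying \eqref{H} with
$A\geq1$ is $\kappa$-noncollapsed on all scales, with
$\kappa=\omega_n(288nA)^{-n}$.
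\end{Proposition}

\begin{proof}
Suppose that $t_0\leq0$ and that $R_{g(t_0)}\leq r^{-2}$ on $B_{g(t_0)}(x,r)$.
The flow $r^{-2}g(t_0+r^2t)$ satisfies \eqref{H} with the same $A$, because
$|t_0+r^2t|\geq r^2|t|$ for $t<0$. We may therefore assume that $t_0=0$ and
$r=1$, which is the situation of \eqref{unit}.

With respect to $g(0)$, the map $\Phi$ has Jacobian at least $2^{-n}$ by
Proposition \ref{rauch}, and it sends $V$ into $B_{g(0)}(x,1)$. The change of
variables formula and Lemma \ref{count} give
\[
2^{-n}\cdot3^{-n}\omega_n\leq\Vol_{h_0}(V)
=\int_{B_{g(0)}(x,1)}\#\big(V\cap\Phi^{-1}(y)\big)\,d\!\Vol_{g(0)}(y)
\leq(48nA)^n\Vol_{g(0)}\big(B_{g(0)}(x,1)\big).
\]
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1} and Theorem \ref{Main2}]
If $M$ is noncompact, or is closed, even-dimensional, and orientable, then
\eqref{H} holds and Proposition \ref{noncollapsing} applies.

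If $M$ is closed, even-dimensional, and nonorientable, we apply this conclusion
to the orientation double cover with the pulled-back flow. At each time, the
covering map is a local isometry which sends a ball $B(\hat x,r)$ at most
two-to-one into the ball $B(x,r)$ below it. If $R\leq r^{-2}$ on $B(x,r)$, then
the same holds on $B(\hat x,r)$, and
\[
\Vol\big(B(x,r)\big)\geq\tfrac12\Vol\big(B(\hat x,r)\big)
\geq\tfrac12\omega_n(288nA)^{-n}r^n.\qedhere
\]
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{criterion}]
If the infimum is positive, then \eqref{H} holds once $A$ is large enough, and
Proposition \ref{noncollapsing} applies.

Conversely, suppose that the flow is $\kappa$-noncollapsed. Fix $t<0$ and let
$r=n^{-1}\sqrt{|t|/A}$. By \eqref{typeI} we have $0\leq\sec\leq R\leq r^{-2}$
everywhere at time $t$, so every $r$-ball has volume at least $\kappa r^n$. By
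Cheeger, Gromov, and Taylor \cite[Section 4]{CGT}, a complete $n$-manifold with
$|\sec|\leq r^{-2}$ and this volume bound has injectivity radius at least
$c(n,\kappa)r$, where $c(n,\kappa)>0$.
\end{proof}

\emph{Remark:} Lynch and Royo Abrego \cite[Corollary 1.2]{LR} showed that a
complete, noncompact, noncollapsed ancient solution with bounded positive
sectional curvature is never of Type I. Theorem \ref{Main1} supplies their
noncollapsing hypothesis, so the two results together show that the noncompact
case does not occur. This conclusion does not need the convention that the
curvature is bounded on compact time intervals. Indeed, the condition on the
$\limsup$ alone gives a time $t_1<0$ such that $g(t_1+t)$ has bounded curvature
for $t\leq1$ and satisfies \eqref{typeI}, and both results apply to this shifted
flow. No result of \cite{LR} is used in the proofs above.

\end{document}
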